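\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\cp}[1]{I_{\langle #1\rangle}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chara}{char}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The Lefschetz Property for Ideals with One Linear Step]{The Lefschetz Property for Ideals whose Components Have One Linear Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiebe showed that graded Betti numbers decide the weak Lefschetz property of an $\mm$-primary componentwise linear ideal in $n$ variables. We prove that the Betti numbers of the components decide it as soon as their resolutions are linear at the single step $n-2$, or at the single step $n-1$, and that linearity at all the other steps together is not enough. We also determine the scope of Wiebe's original criterion, classify the Betti tables which force a componentwise linear ideal to have the strong Lefschetz property, and disprove a conjecture of Eisenbud, Huneke and Ulrich on squares of general linear forms.
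\end{abstract}

\maketitle

\section{Introduction}

The Lefschetz properties have been a standard topic in the theory of Artinian algebras since Stanley's work on simplicial polytopes \cite{St}. A recurring question is how much of them can be seen in numerical invariants. The Hilbert functions which force the weak or the strong Lefschetz property are known (see \cite{MZ}, \cite{ZZ}). Graded Betti numbers can force the weak property to hold or to fail, but in general they do not decide it (see \cite{AN}, \cite{GS}, \cite{HMNW}).

For an $\mm$-primary componentwise linear ideal $I\subset S=K[x_1,\ldots,x_n]$ they do decide it, by a theorem of Wiebe \cite[Theorem 3.1]{Wi}. Harima and Watanabe \cite{HW} extended this to $\mm$-full ideals, prompted by the question of which other classes admit such a criterion.

Wiebe assumes that each component $\cp j=(I_j)$ has a resolution which is linear at all the steps $0,\ldots,n-1$. In Section 3 we show that either one of the last two steps suffices for a criterion in terms of the Betti numbers of the components (Theorem \ref{main}). The theorem covers all $\mm$-full ideals. It also covers ideals for which the kernel of a general linear form is larger than the socle, which never happens in \cite{Wi} or \cite{HW}. The result is optimal in two respects. For every $n\geq3$ and in every characteristic, no such criterion exists if only the steps $0,\ldots,n-3$ are linear (Theorem \ref{sharp}). Moreover, in the larger class the Betti numbers of $I$ alone are not enough (Example \ref{components}).

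In Section 4 we extend the criterion of \cite{Wi} and \cite{HW}, in its original form, beyond $\mm$-full ideals. The class we obtain contains every ideal which satisfies the criterion and has the weak Lefschetz property.

Section 5 treats the strong Lefschetz property. We determine exactly what the Betti numbers of a componentwise linear ideal say about it (Theorem \ref{strong}). We then give a counterexample in characteristic zero to Conjecture 5.4 of \cite{EHU} (Theorem \ref{counter}).

\section{Preparations}

Throughout, $K$ is an infinite field, $S=K[x_1,\ldots,x_n]$ with $n\geq2$, and $\mm=(x_1,\ldots,x_n)$. All ideals are graded and proper. We write $\cp j$ for the ideal generated by $I_j$, and $I_{\leq j}$ for the ideal generated by the elements of $I$ of degree at most $j$. The numbers $\beta_{i,i+j}(I)$, $i\geq0$, form {\em row $j$} of the Betti table of $I$.

An ideal $J$ generated in degree $j$ is {\em linear at step $i$} if $\beta_{i,k}(J)=0$ for $k\neq i+j$. Nothing is required of the other steps. The zero ideal is linear at every step. Thus $I$ is componentwise linear if and only if all $\cp j$ are linear at all steps.

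Let $I$ be $\mm$-primary and let $l$ be a general linear form. We put
$$h_j=\dim_K(S/I)_j,\qquad \sigma_j=\beta_{n-1,n-1+j}(I),$$
and denote multiplication by $l$ by $\mu_j\colon(S/I)_{j-1}\to(S/I)_j$. The algebra $S/I$ (or the ideal $I$) has the {\em weak Lefschetz property} if every $\mu_j$ is injective or surjective. It has the {\em strong Lefschetz property} if the same is true for multiplication by all powers of $l$. If $\mu_j$ is surjective, then so is $\mu_{j+1}$.

The ideal $I$ is {\em full} if $I:l=I:\mm$, and {\em $\mm$-full} if $\mm I:l=I$. Since $\mm(I:l)\subseteq\mm I:l$, an $\mm$-full ideal is full. Componentwise linear ideals are $\mm$-full \cite{CDR}.

The first two statements below follow by computing $\Tor$ with the Koszul complex. The third follows from the expression of the Hilbert series in terms of Betti numbers.

\begin{Fact}\label{rows}
Let $J\subset S$ be an ideal.
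\begin{enumerate}
\item $\beta_{n-1,n-1+j}(J)=\dim_K((J:\mm)/J)_{j-1}$.
\item The rows $j\leq a$ of $J$ and $J_{\leq a}$ agree. The rows $j>a$ of $J$ and $J\cap\mm^a$ agree.
\item Any one row of $J$ is determined by the other rows and the Hilbert function.
\end{enumerate}
\end{Fact}

We need one result of Eisenbud, Huneke and Ulrich. It is \cite[Theorem 2.1]{EHU}, applied to the modules $S/J$ and $S/(l)$ with $p=n-1$ and $q=1$.

\begin{Proposition}\label{surj}
Let $J$ be generated in degree $j$ and linear at step $n-2$. If $\dim S/J\leq1$, then $\mm^j\subseteq J+(l)$ for a general linear form $l$.
\end{Proposition}

For a monomial $w\neq1$, let $m(w)$ be the largest index of a variable dividing $w$. A monomial ideal $I$ is {\em stable} if $x_iw/x_{m(w)}\in I$ for all monomials $w\in I$ and all $i\leq m(w)$. Its set of minimal monomial generators is denoted by $G(I)$. The following results are used only in Section 5. They are collected in \cite[Section 2]{Wi}; see also \cite{EK} for (1) and \cite{AHH}, \cite{CHH} for (3).

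\begin{Theorem}\label{gin}
Let $I$ be $\mm$-primary, with generic initial ideal $J$ in the reverse lexicographic order.
\begin{enumerate}
\item If $I$ is stable, then $\beta_{i,i+j}(I)=\sum_{w\in G(I),\,\deg w=j}\binom{m(w)-1}{i}$, and both Lefschetz properties can be tested with $l=x_n$.
\item $I$ has the weak (resp.\ strong) Lefschetz property if and only if $J$ does.
\item If $I$ is componentwise linear, then $J$ is stable and has the same graded Betti numbers as $I$. Stable ideals are componentwise linear.
\item If $\chara(K)=0$, then $J$ is stable.
\end{enumerate}
\end{Theorem}

\section{Ideals with One Linear Step}

For $j\geq1$ we define
$$b_i(j)=\sum_{k\geq j+n-1}\binom{k-j-1}{n-2}\beta_{i,k}(\cp j)$$
and
$$\rho_j=\dim_KS_{j-1}-\max\bigl\{\,\beta_{n-1,n-1+j}(\cp j),\ b_{n-1}(j)-b_{n-2}(j)\,\bigr\}.$$
Both $\rho_j$ and $h_j=\dim_KS_j-\beta_{0,j}(\cp j)$ depend only on the Betti numbers of $\cp j$.

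\begin{Theorem}\label{main}
Let $I\subset S$ be an $\mm$-primary ideal. Assume that for each $j\geq1$ at least one of the following holds:
\begin{enumerate}
\item[(i)] $\cp j$ is linear at step $n-2$;
\item[(ii)] $\cp j$ is linear at step $n-1$;
\item[(iii)] $(I:l)_{j-1}=(I:\mm)_{j-1}$.
\end{enumerate}
Then $\rank\mu_j=\rho_j$ for all $j\geq1$, and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $S/I$ has the weak Lefschetz property.
\item[(b)] $\rho_j\geq\min\{h_{j-1},h_j\}$ for all $j\geq1$.
\end{enumerate}
The inequality $\rank\mu_j\leq\rho_j$ and the implication {\rm(a)} $\Rightarrow$ {\rm(b)} hold for every $\mm$-primary ideal.
\end{Theorem}

\begin{proof}
Fix $j$ and put $J=\cp j$ and $c=\dim_K(I:l)_{j-1}$. Then $\rank\mu_j=\dim_KS_{j-1}-c$. Since $J_{j-1}=0$ and $J_j=I_j$, we have $(I:l)_{j-1}=(0:_{S/J}l)_{j-1}$. Fact \ref{rows}(1) gives
\begin{equation}\label{lower}
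c\geq\dim_K(I:\mm)_{j-1}=\beta_{n-1,n-1+j}(J).
\end{equation}

The general form $l$ lies in no associated prime of $S/J$ other than $\mm$. Hence $0:_{S/J}l$ is contained in $H^0_\mm(S/J)$. With $E=\Ext^n_S(S/J,S)$, local duality yields
$$c=\dim_K(E/lE)_{1-j-n}.$$
Let $F_\bullet$ be the minimal free resolution of $J$ and let $\bar S=S/(l)$. The module $E$ is the cokernel of $F_{n-2}^*\to F_{n-1}^*$, so there is an exact sequence
$$F_{n-2}^*\otimes\bar S\longrightarrow F_{n-1}^*\otimes\bar S\longrightarrow E/lE\longrightarrow0.$$
In degree $1-j-n$, a summand $S(-k)$ of $F_i$ contributes the space $\bar S_{k+1-j-n}$ to $F_i^*\otimes\bar S$. This space has dimension $\binom{k-j-1}{n-2}$ if $k\geq j+n-1$, and it is zero otherwise. Therefore
\begin{equation}\label{both}
b_{n-1}(j)-b_{n-2}(j)\leq c\leq b_{n-1}(j).
\end{equation}
The lower bounds in (\ref{lower}) and (\ref{both}) say that $\rank\mu_j\leq\rho_j$.

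In case (i) we have $b_{n-2}(j)=0$, so the lower bound in (\ref{both}) is attained. In case (ii) we have $b_{n-1}(j)=\beta_{n-1,n-1+j}(J)$, so (\ref{lower}) is an equality. In case (iii), equality in (\ref{lower}) is the assumption. Thus $\rank\mu_j=\rho_j$ in each case. All assertions follow, since (a) means that $\rank\mu_j\geq\min\{h_{j-1},h_j\}$ for all $j$.
\end{proof}

Every $\mm$-full ideal satisfies (iii), and the proof shows that (ii) implies (iii). So it is condition (i) that leads outside the class of full ideals. Under this condition only two components matter, and the criterion takes a simpler form.

\begin{Theorem}\label{two}
Let $I\subset S$ be an $\mm$-primary ideal and let $t$ be the least $j$ with $\dim S/\cp j\leq1$. Assume that $\cp{t-1}$ and $\cp t$ are linear at step $n-2$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $S/I$ has the weak Lefschetz property.
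\item[(b)] $\beta_{n-1,k}(I_{\leq t-1})=0$ for all $k$, that is, $I_{\leq t-1}$ is saturated.
\end{enumerate}
If $\cp{t-1}$ is nonzero and linear at the steps $0,\ldots,n-2$, they are also equivalent to
\begin{enumerate}
\item[(c)] $\sum_{j<t}\sum_{i=0}^{n-2}(-1)^i\beta_{i,i+j}(I)=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $L=I_{\leq t-1}$. By Fact \ref{rows}(2), the rows $j<t$ of $L$ are those of $I$, and the rows $j\geq t$ of $L$ are those of $\cp{t-1}$.

(b) $\Rightarrow$ (a): The form $l$ is regular on $S/L$, so $\mu_j$ is injective for $j<t$. By Proposition \ref{surj}, $\mu_j$ is surjective for $j\geq t$.

(a) $\Rightarrow$ (b): We may assume $L\neq0$. For $j<t$ we have $\dim S/\cp j\geq2$. Hence $\mu_j$ is not surjective, so it is injective. In particular $\beta_{n-1,n-1+j}(L)=\sigma_j=0$ for $j<t$. Injectivity also gives equality in (\ref{lower}) for $j=t-1$. Since $b_{n-2}(t-1)=0$, we obtain from (\ref{both}) that
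$$b_{n-1}(t-1)=\beta_{n-1,n+t-2}(\cp{t-1}).$$
The right hand side is the first term of the sum defining $b_{n-1}(t-1)$, so all other terms vanish. This means that $\beta_{n-1,n-1+j}(L)=0$ for $j\geq t$.

Under the additional assumption, the sum in (c) is the alternating sum of the total Betti numbers $\beta_0(L),\ldots,\beta_{n-2}(L)$. As $L$ has rank one, it equals $1+(-1)^n\beta_{n-1}(L)$. So (b) and (c) are equivalent.
\end{proof}

For $n=2$ the hypothesis of Theorem \ref{two} is empty, and we recover the weak Lefschetz property in two variables \cite{HMNW}. For ideals generated in one degree we recover the fact that an almost linear resolution implies the weak Lefschetz property (\cite{EHU}, \cite{AN}).

We now show that the remaining steps cannot replace the last two.

\begin{Theorem}\label{sharp}
Let $n\geq3$. There are $\mm$-primary ideals $I,I'\subset S$ with the following properties:
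\begin{enumerate}
\item All components of $I$ and $I'$ are linear at the steps $0,\ldots,n-3$.
\item $I$ and $I'$ have the same graded Betti numbers, and so do $\cp j$ and $I'_{\langle j\rangle}$ for every $j$.
\item $S/I'$ has the weak Lefschetz property and $S/I$ does not.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $V=S_1$ and let $R$ be the ring of polynomial functions on $V$, so that $R_1=V^*$. Put $B=R_{n-1}$ and let $C$ be the kernel of the multiplication map $V^*\otimes B\to R_n$. Write $s=\dim_KB$ and $r=\dim_KC$. Since $\dim_KR_n=s(2n-1)/n<2s$, we have $r>s$.

The space $C$ is spanned by the elements $\alpha\otimes\beta g-\beta\otimes\alpha g$ with $\alpha,\beta\in V^*$ and $g\in R_{n-2}$. Hence $r$ general elements of this form,
$$c_k^0=\alpha_k\otimes\beta_kg_k-\beta_k\otimes\alpha_kg_k\qquad(k=1,\ldots,r),$$
are a basis of $C$. Let $L_k\subset V^*$ be the span of $\alpha_k,\beta_k$, and choose a general basis $\{z_i\mid i\in T_k\}$ of $L_k^\perp\subset V$. Here $T_1,\ldots,T_r$ is a partition of $\{1,\ldots,N\}$, $N=r(n-2)$, into sets of size $n-2$. Because the choices are general, any $n$ of the linear forms $z_1,\ldots,z_N$ are independent.

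{\em An ideal of points.} Put $e=N-n+2$. For $T\subset\{1,\ldots,N\}$ with $|T|=n-2$, let $p_T=\prod_{i\notin T}z_i$. Let $P$ be the ideal generated by all $p_T$; it defines a star configuration in the sense of \cite{GHM}. Its zeros are the points at which at least $n-1$ of the $z_i$ vanish, so $P$ has height $n-1$. The ideal of all squarefree monomials of degree $e$ in $N$ variables is Cohen--Macaulay of height $n-1$ and has a linear resolution. As $P$ is a specialization of it with the same height, $P$ has these properties too. In particular, multiplication by $l$ is a bijection $(S/P)_e\to(S/P)_{e+1}$.

{\em A family of quotients of $P$.} For $c=(c_k)\in\bigoplus_kL_k\otimes B$, define a module $M=M(c)$, concentrated in degrees $e$ and $e+1$, by
$$M_e=\bigoplus_{k=1}^rKw_k,\qquad M_{e+1}=B,\qquad v\cdot w_k=\langle v,c_k\rangle\quad(v\in V).$$
If $\sum f_Tp_T=0$, then reduction modulo $(z_i\mid i\in T)$ shows that $f_T\in(z_i\mid i\in T)$. Since $L_k^\perp$ annihilates $w_k$, there is a homomorphism $\pi\colon P\to M$ which sends $p_{T_k}$ to $w_k$ and all other $p_T$ to zero.

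Identify $\bigwedge^{n-q}V$ with $\bigwedge^qV^*$ in the Koszul complex of $M$. Then $\Tor_{n-q}(M,K)_{n-q+e+1}$ is the cokernel of
$$\partial_q\colon{\textstyle\bigwedge^{q-1}}V^*\otimes M_e\longrightarrow{\textstyle\bigwedge^q}V^*\otimes B,\qquad\eta\otimes w_k\mapsto\eta\wedge c_k,$$
where $\partial_0=0$. Let $\mathcal U$ be the open set of all $c$ for which $V\cdot M_e=B$, the map $\partial_1$ is injective, and $\partial_2$ is surjective. For $c\in\mathcal U$, the map $\pi$ and all $\partial_q$ with $q\geq2$ are surjective.

We claim that $c^0=(c^0_k)$ lies in $\mathcal U$. The first two conditions hold because the $c_k^0$ are a basis of $C$. In the cokernel of $\partial_2$ we have the relations
$$(\gamma\wedge\alpha)\otimes\beta g=(\gamma\wedge\beta)\otimes\alpha g.$$
Fix a basis $y_1,\ldots,y_n$ of $V^*$. An element $(y_i\wedge y_j)\otimes u$, with $u\in B$ a monomial, has $n+1$ factors, so some variable occurs twice. The relations allow us to exchange either exterior factor with any variable of $u$. We can thus move the repeated variable into both exterior positions. So the cokernel is zero, which proves the claim.

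{\em The ideals.} For $c\in\mathcal U$ put
$$J(c)=\ker\pi\cap\mm^{e+1},\qquad I(c)=J(c)+\mm^{e+2}.$$
Their Hilbert functions do not depend on $c$. Since $P$ has a linear resolution, the long exact sequence of $\Tor$ and Fact \ref{rows}(2) give
$$\Tor_i(J(c),K)_{i+j}\cong\Tor_{i+1}(M,K)_{i+j}\qquad\text{for }j\geq e+2.$$
This space is zero unless $j=e+2$ and $i\in\{n-2,n-1\}$. In these two cases its dimension is $ns-r$ and $s$, respectively. Hence $J(c)$ is generated in degree $e+1$ and is linear at the steps $0,\ldots,n-3$. By Fact \ref{rows}(3), its Betti numbers do not depend on $c$. The same then holds for $I(c)$, which has only the rows $e+1$ and $e+2$. The nonzero components of $I(c)$ are $J(c)$ and powers of $\mm$. So (1) and (2) hold for any two members of the family.

For $I(c)$, the map $\mu_j$ is injective if $j\leq e$ and surjective if $j\geq e+2$. The snake lemma, applied to $0\to M\to S/\ker\pi\to S/P\to0$, identifies the cokernel of $\mu_{e+1}$ with $B/lM_e$. For general $c$, the elements $\langle l,c_k\rangle$ are $r>s$ general vectors of $B$. Hence $I'=I(c)$ has the weak Lefschetz property, and $h_{e+1}\leq h_e$. For $c=c^0$, every polynomial
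$$\langle l,c_k^0\rangle=(\alpha_k(l)\beta_k-\beta_k(l)\alpha_k)\,g_k$$
vanishes at the point $l\in V$. So $\mu_{e+1}$ is not surjective, and $I=I(c^0)$ fails the weak Lefschetz property.
\end{proof}

Theorems \ref{main} and \ref{sharp} together give:

\begin{Corollary}
Let $n\geq3$ and $\Sigma\subseteq\{0,\ldots,n-1\}$. Consider the $\mm$-primary ideals whose components are linear at every step in $\Sigma$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] Within this class, the graded Betti numbers of the components decide the weak Lefschetz property.
\item[(b)] $\Sigma$ contains $n-2$ or $n-1$.
\end{enumerate}
\end{Corollary}

For a full ideal we have $\rank\mu_j=h_{j-1}-\sigma_j$, so the Betti numbers of $I$ itself suffice. Under condition (i) of Theorem \ref{main} they do not, even if all earlier steps are linear as well.

\begin{Example}\label{components}
Let $S=K[x,y,z]$. Let $G$ be generated by the seven cubic Pfaffians of a general alternating $7\times7$ matrix of linear forms, and put $I=xG+\mm^5$. The ideal $\cp4=xG$ has the resolution $0\to S(-8)\to S(-5)^7\to S(-4)^7$. Theorem \ref{two} applies with $t=5$ and shows that $S/I$ fails the weak Lefschetz property.

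Next let $P=(x^3,xy^2,y^3)$. This ideal is saturated, and its syzygies have degrees $4$ and $5$. Let $\varphi\colon P_4\to K$ take the value $1$ on $x^4$, $y^4$, $xy^2z$ and the value $0$ on the other five monomials. Put $J=\ker\varphi+(P\cap\mm^5)$. The pairing $S_1\times P_3\to K$ induced by $\varphi$ is perfect, so $P/J$ is, up to a shift, the dual of $S/\mm^2$. Hence $\Tor_1(P/J,K)$ lives in degree $4$ and $\Tor_2(P/J,K)$ in degree $5$. It follows that $J$ is generated by seven quartics and is linear at step $1$. Moreover $\beta_{1,5}(J)=21-\dim_KP_5=7$ and $\beta_{2,6}(J)=\dim_K(J:\mm)_3=0$. For $I'=J+\mm^5$, Theorem \ref{two} applies with $t=4$ and shows that $S/I'$ has the weak Lefschetz property.

Both algebras have Hilbert function $1,3,6,10,8$. By Fact \ref{rows}, both ideals have the Betti table
$$\begin{array}{c|ccc}
4&7&7&-\\
5&7&14&8
\end{array}$$
Neither ideal is full, since $\sigma_4=0$ although $h_4<h_3$.
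\end{Example}

\section{Nearly $\mm$-Full Ideals}

For an $\mm$-primary ideal $I$, let $d$ be the least $j\geq1$ such that $\sigma_j>0$ or $h_j<h_{j-1}$. If $I$ is full, then $d$ is the least $j$ with $\sigma_j>0$, which is the number used in \cite{Wi} and \cite{HW}. We call $I$ {\em nearly $\mm$-full} if it is full and $(\mm I:l)_j=I_j$ for all $j\geq d$.

The first part of the next theorem contains \cite[Theorem 10]{HW}. Its proof follows the one given there, with Watanabe's formula \cite[Corollary 8]{Wa} restricted to the rows $j>d$. The second part shows that the hypothesis is forced by the conclusion.

\begin{Theorem}\label{nearly}
Let $I\subset S$ be an $\mm$-primary ideal. If $I$ is nearly $\mm$-full, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $S/I$ has the weak Lefschetz property.
\item[(b)] $\beta_{n-2,n-2+j}(I)=(n-1)\beta_{n-1,n-1+j}(I)$ for all $j>d$.
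\item[(c)] $\beta_{i,i+j}(I)=\binom{n-1}{i}\beta_{0,j}(I)$ for all $j>d$ and all $i$.
\end{enumerate}
Conversely, assume that $S/I$ has the weak Lefschetz property and that $\beta_{n-1,n-1+j}(I)=\beta_{0,j}(I)$ for all $j>d$. Then $I$ is nearly $\mm$-full.
\end{Theorem}

\begin{proof}
Let $\bar I$ be the image of $I$ in $\bar S=S/(l)$ and let $Z=((I:l)/I)(-1)$, so that $Z_j=\ker\mu_j$. Multiplication by $l$ gives an exact sequence of $\bar S$-modules
$$0\longrightarrow Z\longrightarrow I/lI\longrightarrow\bar I\longrightarrow0.$$
The Betti numbers of $I/lI$ over $\bar S$ are those of $I$ over $S$. Put $\varepsilon_j=\dim_K((\mm I:l)/I)_j$. The induced map $Z_j\to(I/\mm I)_j$ has a kernel of dimension $\varepsilon_{j-1}$.

Let $I$ be nearly $\mm$-full. Then $Z=\bigoplus_jK(-j)^{\sigma_j}$. For $j>d$ the space $Z_j$ embeds in $I/\mm I$, so it is a direct summand of $I/lI$. The long exact sequence of $\Tor$ therefore gives
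$$\beta_{i,i+j}(I)=\binom{n-1}{i}\sigma_j+\beta^{\bar S}_{i,i+j}(\bar I)\qquad\text{for }j>d.$$
The maps $\mu_j$ with $j<d$ are injective and $\mu_d$ is not. So (a) holds if and only if $(\bar S/\bar I)_d=0$. In that case all rows $j>d$ of $\bar I$ vanish, which gives (c). Clearly (c) implies (b). Finally, (b) says that $\bar S/\bar I$ has no socle in degrees $\geq d$, which gives (a).

For the converse, the weak Lefschetz property and the definition of $d$ show that $\mu_j$ is injective for $j<d$ and surjective for $j\geq d$. Hence $\bar I$ has no minimal generator of degree $>d$, and
$$\sigma_j=\beta_{0,j}(I)=\dim_KZ_j-\varepsilon_{j-1}\qquad\text{for }j>d.$$
Suppose that $\varepsilon_j=0$. The inclusion $\mm(I:l)\subseteq\mm I:l$ then gives $\dim_KZ_j=\sigma_j$. If $j>d$, we conclude that $\varepsilon_{j-1}=0$. Since $\varepsilon_j=0$ for large $j$, descending induction yields $\varepsilon_j=0$ and $\dim_KZ_j=\sigma_j$ for all $j\geq d$. As $Z_j=0$ for $j<d$, the ideal $I$ is nearly $\mm$-full.
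\end{proof}

The class is strictly larger than that of $\mm$-full ideals. If $\chara(K)\neq2$, the ideal $(x^2,y^2,z^2,xyz)\subset K[x,y,z]$ is nearly $\mm$-full, with $d=3$. It is not $\mm$-full, because $\sigma_3=3$ exceeds $\beta_{0,3}=1$.

\section{The Strong Lefschetz Property}

Wiebe \cite[Example 3.4]{Wi} found two stable ideals with the same Betti numbers of which only one has the strong Lefschetz property. We determine all Betti tables for which this happens.

\begin{Theorem}\label{strong}
Let $I\subset S$ be an $\mm$-primary componentwise linear ideal with the weak Lefschetz property. Let $t$ be the least $j\geq1$ with $h_j\leq h_{j-1}$. Let $k\geq0$ be the least integer such that $\beta_{i,i+j}(I)=0$ for all $i\geq k$ and $j<t$. Then some stable ideal with the graded Betti numbers of $I$ has the strong Lefschetz property. Moreover, the following conditions are equivalent:
\begin{enumerate}
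\item[(a)] Every componentwise linear ideal with the graded Betti numbers of $I$ has the strong Lefschetz property.
\item[(b)] $t\leq2$, or $h_1\leq2$, or no $j\geq t$ satisfies $3\leq h_j\leq h_{t-1}-n+k$.
\end{enumerate}
\end{Theorem}

The proof uses a description of stable ideals in the spirit of \cite{HMNW} and \cite{ACP}. Let $\bar I\subset K[x_1,\ldots,x_{n-1}]$ be a stable ideal such that the set $O$ of monomials outside $\bar I$ is finite, with largest degree $t-1$. A {\em chain} is a sequence $O=O_{t-1}\supseteq O_t\supseteq\cdots$ of sets which are closed under taking divisors and are eventually empty. We call $O_j$ {\em initial} if $u\in O_j$, $v\in O$ and $\deg v<\deg u$ imply $v\in O_j$.

Given a chain, consider in each degree $j$ the monomials
$$u\,x_n^{j-\deg u},\qquad\text{where }\begin{cases}u\in O\text{ and }\deg u\leq j&\text{if }j<t,\\ u\in O_j&\text{if }j\geq t.\end{cases}$$
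Together they form a set closed under taking divisors. The remaining monomials span an $\mm$-primary ideal of $S$, the {\em ideal of the chain}. It satisfies $h_j=|O_j|$ for $j\geq t-1$, and $t$ is the least $j\geq1$ with $h_j\leq h_{j-1}$.

\begin{Lemma}\label{chain}
The ideals of chains are exactly the $\mm$-primary stable ideals with the weak Lefschetz property. The Betti numbers of the ideal of a chain depend only on $\bar I$ and the numbers $|O_j|$. This ideal has the strong Lefschetz property if and only if every $O_j$ is initial.
\end{Lemma}

\begin{proof}
Let $I$ be the ideal of a chain. In degrees $<t$ it agrees with the stable ideal $\bar IS$. In degree $j\geq t$ it contains all monomials not divisible by $x_n$, and $u\notin O_j$ implies $x_iu\notin O_j$ for $i<n$. Hence $I$ is stable. Multiplication by $x_n$ into degree $j$ is injective for $j<t$ and surjective for $j\geq t$.

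Conversely, let $I$ be stable with the weak Lefschetz property, and let $t$ be the least $j\geq1$ with $h_j\leq h_{j-1}$. Multiplication by $x_n$ into degree $j$ is injective but not surjective for $j<t$, and surjective for $j\geq t$. So no minimal generator of degree $<t$ involves $x_n$, and the set $O$ belonging to $\bar I=I\cap K[x_1,\ldots,x_{n-1}]$ has largest degree $t-1$. The sets $O_j=\{u\in O\mid ux_n^{j-\deg u}\notin I\}$ decrease, and by stability they are closed under taking divisors. They form a chain whose ideal is $I$.

The elements $w\in G(I)$ with $m(w)<n$ are the minimal generators of $\bar I$. By Theorem \ref{gin}(1), the Hilbert series of $I$ is $\sum_{w\in G(I)}z^{\deg w}/(1-z)^{n-m(w)+1}$. So $\bar I$ and the Hilbert function determine the degrees of the generators with $m(w)=n$, and hence all Betti numbers.

Finally, consider multiplication by $x_n^{j-i}$ from degree $i$ to degree $j$. It is injective if $j<t$ and surjective if $i\geq t-1$. In the remaining cases, put $O^{\leq i}=\{u\in O\mid\deg u\leq i\}$. The map is injective if and only if $O^{\leq i}\subseteq O_j$, and surjective if and only if $O_j\subseteq O^{\leq i}$. One of these inclusions holds for every $i$ exactly when $O_j$ is initial.
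\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Theorem \ref{nearly}, all componentwise linear ideals with the given Betti numbers have the weak Lefschetz property. By Theorem \ref{gin} and Lemma \ref{chain}, it suffices to consider ideals of chains, and we may assume that $I$ is one. For such an ideal, $k$ is the largest value of $m(w)$ for $w\in G(I)$ of degree $<t$, or $0$ if there is no such $w$. In particular $k\leq n-1$.

Take any listing of $O$ in which each monomial comes after its proper divisors, and replace $O_j$ by the set of the first $h_j$ entries. This gives a chain with the same Betti numbers. Listing $O$ by increasing degree proves the first assertion.

(b) $\Rightarrow$ (a): Suppose that some $O_j$ is not initial. Then $j\geq t$, and there are $u\in O_j$ and $v\in O\setminus O_j$ with $\deg v<\deg u$. As $v\neq1$, we have $\deg u\geq2$. Hence $t\geq3$ and $h_j\geq3$. Since $v$ does not divide $u$, the set $O$ contains two variables, so $h_1\geq3$. The $n-k$ monomials $v,x_{k+1}v,\ldots,x_{n-1}v$ have degree $<t$. They lie in $O$, because the generators of degree $<t$ involve only $x_1,\ldots,x_k$. None of them lies in $O_j$. Thus $h_j\leq h_{t-1}-n+k$, and (b) fails.

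(a) $\Rightarrow$ (b): Assume that $t\geq3$, $h_1\geq3$ and $3\leq h_j\leq h_{t-1}-n+k$ for some $j\geq t$. Put $y=x_{n-1}$. We have $y^{t-1}\in O$, for otherwise stability would give $(x_1,\ldots,x_{n-1})^{t-1}\subseteq\bar I$.

We claim that some $v\in O$ of degree at most $t-2$ is not a power of $y$ and has at most $n-k$ multiples in $O$, counting $v$ itself. If $k\geq1$, choose $w\in G(I)$ of degree $<t$ with $m(w)=k$. Put
$$v=\begin{cases}x_1^{t-2}&\text{if }k=0,\\ (w/x_k)\,x_{k+1}^{\,t-1-\deg w}&\text{if }1\leq k\leq n-2,\\ w/y&\text{if }k=n-1.\end{cases}$$
In each case $v\in O$, and stability gives $x_iv\in I$ for $i\leq k$. If $k=n-1$, then $v$ has no proper multiple in $O$, and it is not a power of $y$ because $w$ is not. If $k\leq n-2$, then $\deg v=t-2$, so the only multiples of $v$ in $O$ are $v,x_{k+1}v,\ldots,x_{n-1}v$. In this case $v$ can be a power of $y$ only if $k=n-2$ and $x_1,\ldots,x_k\in I$, which contradicts $h_1\geq3$. This proves the claim.

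Now list $O$ as follows: first $1,y,\ldots,y^{t-1}$, then the other monomials not divisible by $v$ by increasing degree, and finally the multiples of $v$ by increasing degree. Consider the set of the first $h_j$ entries. If $h_j\leq t$, it contains $y^2$ but misses a variable in $O$. If $h_j>t$, it contains $y^{t-1}$ but misses $v$. So it is not initial, and the ideal of the resulting chain fails the strong Lefschetz property.
\end{proof}

In characteristic zero this has a consequence for arbitrary ideals.

\begin{Corollary}
Assume that $\chara(K)=0$. Let $(h_j)$ be the Hilbert function of an Artinian quotient of $S$ with the weak Lefschetz property, and define $t$ as in Theorem \ref{strong}. Let $L\subset K[x_1,\ldots,x_{n-1}]$ be the lexsegment ideal whose quotient has Hilbert function $\max\{h_j-h_{j-1},0\}$. Let $k$ be the largest $m(w)$ for $w\in G(L)$ of degree $<t$, or $0$ if there is none. The following conditions are equivalent:
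\begin{enumerate}
\item[(a)] For all quotients of $S$ with Hilbert function $(h_j)$, the weak Lefschetz property implies the strong one.
\item[(b)] $t\leq2$, or $h_1\leq2$, or no $j\geq t$ satisfies $3\leq h_j\leq h_{t-1}-n+k$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{gin} and Lemma \ref{chain}, only ideals of chains need to be considered in (a). The corresponding ideals $\bar I$ have the Hilbert function of $L$, and $\bar I=L$ occurs. Among them $L$ has the largest graded Betti numbers (\cite{Bi}, \cite{Hu}), and hence the largest value of $k$. Now apply Theorem \ref{strong}.
\end{proof}

We return to the ideals of Section 3. Let $I$ be $\mm$-primary, generated in degree $d$, and linear at the steps $0,\ldots,n-2$. Then $\mm^d\subseteq I+(l)$ by Proposition \ref{surj}. Conjecture 5.4 of \cite{EHU}, as recorded in \cite{AN}, predicts the stronger inclusion
$$\mm^d\subseteq I+(l^2)$$
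for general $l$. Altafi and Nemati \cite{AN} proved this for monomial ideals. (It is not the conjecture from \cite{EHU} on powers of ideals, which was proved by Yang \cite{Y}.) For Gorenstein ideals, compare also the question in \cite[Section 4]{MM}.

The prediction is false. Our example uses the known link between the strong Lefschetz property and Hessians \cite{MW}. For other forms with vanishing Hessian built from Pl\"ucker coordinates, see \cite{GRS}.

\begin{Theorem}\label{counter}
Let $\chara(K)=0$ and $n=6r$ with $r\geq2$. There are $\mm$-primary Gorenstein ideals $I,I'\subset S$, generated by cubics and linear at the steps $0,\ldots,n-2$, with the following properties:
\begin{enumerate}
\item $I$ and $I'$ have the same graded Betti numbers, and so do their components.
\item $S/I'$ has the strong Lefschetz property.
\item $\mm^3\not\subseteq I+(l^2)$ for every linear form $l$, and $S/I$ fails the strong Lefschetz property.
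\end{enumerate}
\end{Theorem}

\begin{proof}
Let $U$ be a vector space of dimension $2r$ with a symplectic form $\omega$. Identify $S_1$ with $U^3$, and let $S$ act by differentiation on polynomial functions of $(\xi_1,\xi_2,\xi_3)\in U^3$. Put
$$p_{ij}=\omega(\xi_i,\xi_j),\qquad F=\tfrac12\,(p_{12}^2+p_{13}^2+p_{23}^2),\qquad I=\Ann_S(F).$$
Then $S/I$ is Gorenstein of socle degree $4$.

For $u\in U$, write $u_j$ for the linear function $\omega(u,\xi_j)$, and $D_{i,u}\in S_1$ for the derivative with respect to $\xi_i$ in the direction $u$. We have $D_{i,u}F=\sum_{j\neq i}p_{ij}u_j$, and therefore
$$D_{i,v}D_{i,u}F=\sum_{j\neq i}u_jv_j,\qquad D_{k,v}D_{i,u}F=\omega(u,v)\,p_{ik}-v_iu_k\quad(k\neq i).$$
The first formula, for $i=1,2,3$, shows that all $u_jv_j$ lie in the span of the second derivatives of $F$. Let $e^a,f^a$ $(1\leq a\leq r)$ be a symplectic basis of $U$, with $\omega(e^a,f^a)=1$. Then $p_{ik}=\sum_a(e^a_if^a_k-f^a_ie^a_k)$, so the second formula gives
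$$\sum_{a=1}^r\bigl(D_{k,f^a}D_{i,e^a}-D_{k,e^a}D_{i,f^a}\bigr)F=(2r+1)\,p_{ik}.$$
Hence the span contains $p_{ik}$, and then also all $v_iu_k$. So the second derivatives of $F$ span all quadrics. This means that $I_2=0$, and $S/I$ has Hilbert function $1,n,\binom{n+1}{2},n,1$.

It follows that $\beta_{i,j}(S/I)=0$ for $i\geq1$ and $j<i+2$. By the symmetry $\beta_{i,j}(S/I)=\beta_{n-i,n+4-j}(S/I)$, only $j=i+2$ occurs for $1\leq i\leq n-1$. Thus $I$ is generated by cubics and is linear at the steps $0,\ldots,n-2$.

Now let $l=(a_1,a_2,a_3)\in U^3$ be arbitrary. Since $2r>3$, there is a nonzero $u\in U$ with $\omega(u,a_j)=0$ for $j=1,2,3$. The alternating $3\times3$ matrix $(\omega(a_i,a_j))$ is singular, so there is a nonzero $c\in K^3$ with $\sum_ic_i\,\omega(a_i,a_j)=0$ for all $j$. The linear form $D=\sum_ic_iD_{i,u}$ is nonzero, and
$$DF=\sum_{j=1}^3\Bigl(\sum_{i=1}^3c_ip_{ij}\Bigr)u_j.$$
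Both factors of each summand vanish at the point $l$. So the cubic $DF$ is singular at $l$, which means that $l^2DF=0$. Multiplication by $l^2$ from $(S/I)_1$ to $(S/I)_3$ is therefore not injective. Both spaces have dimension $n$, so it is not surjective either. This proves (3).

Let $I'$ be the annihilator of a general quartic. The condition $I'_2=0$ is open and holds for $F$, so it holds for $I'$. Hence $I'$ has the same Hilbert function as $I$ and a pure resolution with the same shifts. With Fact \ref{rows} this gives (1). A general quartic has nonzero Hessian, as the Fermat quartic does. So for general $l$, the maps $l^2\colon(S/I')_1\to(S/I')_3$ and $l^4\colon(S/I')_0\to(S/I')_4$ are bijective, which gives (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} J.~Ahn, Y.~H.~Cho, J.~P.~Park, {\em Generic initial ideals of Artinian ideals having Lefschetz properties or the strong Stanley property}, J.~Algebra {\bf 318} (2007), 589--606.

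\bibitem{AN} N.~Altafi, N.~Nemati, {\em Lefschetz properties of monomial ideals with almost linear resolution}, arXiv:1803.01388.

\bibitem{AHH} A.~Aramova, J.~Herzog, T.~Hibi, {\em Ideals with stable Betti numbers}, Adv.\ Math.\ {\bf 152} (2000).

\bibitem{Bi} A.~Bigatti, {\em Upper bounds for the Betti numbers of a given Hilbert function}, Comm.\ Algebra {\bf 21} (1993), 2317--2334.

\bibitem{CDR} A.~Conca, E.~De Negri, M.~E.~Rossi, {\em Integrally closed and componentwise linear ideals}, Math.\ Z.\ {\bf 265} (2010).

\bibitem{CHH} A.~Conca, J.~Herzog, T.~Hibi, {\em Rigid resolutions and big Betti numbers}, Comment.\ Math.\ Helv.\ {\bf 79} (2004).

\bibitem{EHU} D.~Eisenbud, C.~Huneke, B.~Ulrich, {\em The regularity of Tor and graded Betti numbers}, Amer.\ J.\ Math.\ {\bf 128} (2006); arXiv:math/0405373.

\bibitem{EK} S.~Eliahou, M.~Kervaire, {\em Minimal resolutions of some monomial ideals}, J.~Algebra {\bf 129} (1990).

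\bibitem{GHM} A.~V.~Geramita, B.~Harbourne, J.~Migliore, {\em Star configurations in $\mathbb P^n$}, J.~Algebra {\bf 376} (2013).

\bibitem{GRS} R.~Gondim, F.~Russo, G.~Staglian\`o, {\em Hypersurfaces with vanishing hessian via dual Cayley trick}, J.~Pure Appl.\ Algebra {\bf 224} (2020).

\bibitem{GS} S.~Grate, H.~Schenck, {\em Betti tables forcing failure of the weak Lefschetz property}, arXiv:2307.13126.

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel, J.~Watanabe, {\em The weak and strong Lefschetz properties for Artinian $K$-algebras}, J.~Algebra {\bf 262} (2003), 99--126.

\bibitem{HW} T.~Harima, J.~Watanabe, {\em The weak Lefschetz property for $\mm$-full ideals and componentwise linear ideals}, arXiv:1206.6579.

\bibitem{Hu} H.~Hulett, {\em Maximum Betti numbers of homogeneous ideals with a given Hilbert function}, Comm.\ Algebra {\bf 21} (1993), 2335--2350.

\bibitem{MW} T.~Maeno, J.~Watanabe, {\em Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials}, arXiv:0903.3581.

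\bibitem{MM} J.~Migliore, R.~M.~Mir\'o-Roig, {\em Ideals of general forms and the ubiquity of the weak Lefschetz property}, J.~Pure Appl.\ Algebra {\bf 182} (2003), 79--107.

\bibitem{MZ} J.~Migliore, F.~Zanello, {\em The Hilbert functions which force the weak Lefschetz property}, arXiv:math/0609150.

\bibitem{St} R.~Stanley, {\em The number of faces of a simplicial convex polytope}, Adv.\ Math.\ {\bf 35} (1980).

\bibitem{Wa} J.~Watanabe, {\em The syzygies of $\mm$-full ideals}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 109} (1991).

\bibitem{Wi} A.~Wiebe, {\em The Lefschetz property for componentwise linear ideals and Gotzmann ideals}, Comm.\ Algebra {\bf 32} (2004), 4601--4611.

\bibitem{Y} F.~Yang, {\em A proof of the Eisenbud--Huneke--Ulrich conjecture}, arXiv:2609.25385.

\bibitem{ZZ} F.~Zanello, J.~Zylinski, {\em Forcing the strong Lefschetz and the maximal rank properties}, J.~Pure Appl.\ Algebra {\bf 213} (2009).

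\end{thebibliography}

\end{document}
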